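\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\title{Exact Microscopic Probabilities for $U$-Statistics\\ under Optimal Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local limit theorem at scale $1/n$ for vectors of $U$-statistics, with no smoothness or arithmetic assumption and allowing a singular first-order covariance. If the first-order rank is $s$ and the kernel has $p\ge2$ moments, the theorem holds uniformly in the target outside one event of probability $o(n^{1-p})$, and this rate cannot be improved. Finite variance therefore gives the lower bound with its exact constant, and a moment of order $1+s/2$ gives the full asymptotics. We also show that $1+s/2$ is the exact moment threshold for an upper bound of the Gaussian order $n^{-s/2}$. This sharpens a theorem of Schein, which determines these probabilities up to constant factors for bounded kernels and large radii. As an application, we find the leading constant in the number of almost-balanced permutations.
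\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent with law $\mu$ on a space $\Omega$, and let $h:\Omega^k\to\R^d$ be a fixed symmetric integrable kernel. Its $U$-statistic is
\[
U_n=U_n(h)=\binom nk^{-1}\sum_{I\in\binom{[n]}k}h(X_I),\qquad X_I=(X_i)_{i\in I}.
\]
Statistics of different orders can be put in this form with a common $k\ge2$, by averaging each kernel over subsets of $k$ arguments. Hoeffding's decomposition~\cite{Hoe48} splits the rescaled statistic into a linear part and a degenerate remainder:
\[
T_n:=n(U_n-\E U_n)=\sum_{i=1}^nf(X_i)+nU_n(g),
\]
where $f(x)=k(\E[h(X_{[k]})\mid X_1=x]-\E h)$ and $g(x_1,\dots,x_k)=h(x_1,\dots,x_k)-\E h-\frac1k\sum_jf(x_j)$. Let $S$ be the linear span of the support of $f(X_1)$, and let $P_S,Q_S$ be the orthogonal projections onto $S,S^\perp$. We assume throughout that the \emph{first-order rank} $s=\dim S$ is positive.

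Schein~\cite{Sch26} recently proved that if $h\in L^2$, then for every $M$ there are $C,c>0$ such that, for large $n$,
\begin{equation}\label{eq:schein}
\PP\Bigl(\|U_n-\E U_n-z\|\le\frac Cn\Bigr)\ge cn^{-s/2}\qquad\text{for all }z\in S\text{ with }\|z\|\le\frac M{\sqrt n}.
\end{equation}
The same paper proves the upper bound $O(n^{-s/2})$ for bounded kernels, and notes that an even moment of order at least $\max\{2,s\}$ suffices for it. For $h\in L^2$ and $s>2$, it shows that the best general upper bound is $o(n^{-1})$. We determine the asymptotic value of these probabilities, and exactly how many moments each bound requires.

The answer involves two objects. The first records the arithmetic of the linear part. Let $G\subseteq S$ be the closed subgroup generated by the support of $f(X_1)-f(X_2)$, and fix $b$ with $f(X_1)\in b+G$ almost surely. We call $f$ \emph{non-lattice} if $G=S$. Normalize the Haar measure $\lambda_G$ so that large balls of $S$ have asymptotically their Lebesgue measure, and put
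\[
\bar\varphi(y)=\int_G\varphi(y+x)\,\lambda_G(dx),\qquad y\in\R^d.
\]
The second is the Gaussian limit of the remainder, for $h\in L^2$. We may assume that $L^2(\mu)$ is separable. Take an orthonormal basis $(\phi_i)$ of its centered functions such that $\phi_1,\dots,\phi_s$ span the coordinates of $f$. With independent standard Gaussians $N_i$, set
\[
Z=\sum_{i\le s}\E[f(X_1)\phi_i(X_1)]N_i,\qquad
W=\binom k2\sum_{i,j}\E[h(X_{[k]})\phi_i(X_1)\phi_j(X_2)]\,(N_iN_j-\one_{i=j}).
\]
Let $\gamma$ be the density of $Z$ on $S$. For $u\in S$, let $W_u$ be $W$ conditioned on $Z=u$, obtained by giving $N_1,\dots,N_s$ the unique values for which $Z=u$. Finally, define
\[
\Lambda_n(\varphi,a)=\gamma(u)\,\E\,\bar\varphi(nb+W_u-a),\qquad u=\frac{P_Sa}{\sqrt n}.
\]

\begin{theorem}[Microscopic Local Limit Theorem]\label{thm:main}
Let $h\in L^p$ with $p\ge2$. There are events $\cG_n$ with $\PP(\cG_n^c)=o(n^{1-p})$ such that, for every continuous compactly supported $\varphi:\R^d\to\R$,
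\begin{equation}\label{eq:llt}
\sup_{a\in\R^d}\Bigl|n^{s/2}\,\E\bigl[\varphi(T_n-a)\one_{\cG_n}\bigr]-\Lambda_n(\varphi,a)\Bigr|\longrightarrow0.
\end{equation}
In particular, uniformly in $a\in\R^d$,
\begin{align*}
n^{s/2}\,\E\varphi(T_n-a)&\ge\Lambda_n(\varphi,a)-o(1)&&\text{if }\varphi\ge0,\\
n^{s/2}\,\E\varphi(T_n-a)&=\Lambda_n(\varphi,a)+o(1)&&\text{if }p\ge1+s/2.
\end{align*}
\end{theorem}

Taking $\varphi$ equal to one on a large ball recovers \eqref{eq:schein}. When $f$ is non-lattice, we may squeeze the indicator of a ball between continuous radial functions. This gives, for \emph{every} $C>0$ and uniformly in $z\in S$,
\[
\PP\Bigl(\|U_n-\E U_n-z\|\le\frac Cn\Bigr)
=\frac{v_s\,\gamma(u)\,\E\bigl(C^2-\|Q_SW_u\|^2\bigr)_+^{s/2}+o(1)}{n^{s/2}}+o(n^{1-p}),
\]
where $u=\sqrt n\,z$ and $v_s$ is the volume of the unit ball of $\R^s$. The leading constant is positive exactly when $C>\operatorname{ess\,inf}\|Q_SW_u\|$.

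Our second result shows that the error $o(n^{1-p})$ is optimal for all $p$ and $s$, and describes what remains true below finite variance. Part (c) applies in particular to the projected statistic $P_SU_n$.

\begin{theorem}[Moment Thresholds]\label{thm:moments}
Let $p\ge1$ and $s\ge1$.
\begin{enumerate}
\item[(a)] If $h\in L^p$, then for all $C\ge1$,
\[
\sup_{z\in S}\PP\Bigl(\|P_S(U_n-\E U_n)-z\|\le\frac Cn\Bigr)\le KC^sn^{-s/2}+o(n^{1-p}),
\]
where neither $K$ nor the last term depends on $C$.
\item[(b)] For every positive sequence $\epsilon_n\to0$ there is a kernel $h\in L^p$ of order two, with $f(X_1)$ standard Gaussian in $\R^d=\R^s$, such that for all $C>0$,
\[
\limsup_{n\to\infty}\frac{n^{p-1}}{\epsilon_n}\,\PP\Bigl(\|U_n-\E U_n\|\le\frac Cn\Bigr)=\infty.
\]
Thus the bound $O(n^{-s/2})$ holds for all $L^p$ kernels of rank $s$ if and only if $p\ge1+s/2$.
\item[(c)] Suppose that $d=s$, $f\in L^2$ and $h\in L^p$ with $p\ge4/3$. Then the conclusions of Theorem~\ref{thm:main} hold, with $\Lambda_n(\varphi,a)=\gamma(u)\int\varphi$, whenever $\bar\varphi$ is constant. In particular \eqref{eq:schein} holds, and every $\varphi$ is allowed if $f$ is non-lattice.
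\item[(d)] The lower bound \eqref{eq:schein} can fail for every $C$, with $f\in L^2$ and $h\in L^p$, if $d=s$ and $p<4/3$, and also if $d=s+1$ and $p<2$.
\end{enumerate}
\end{theorem}

The restriction on $\bar\varphi$ in (c) is needed: in Section~\ref{sec:sharp} we show that the lattice formula of Theorem~\ref{thm:main} does not extend below finite variance.

The motivating example of~\cite{Sch26} is a question of Beniamini, Lavee and Linial~\cite{BLL25}. For a permutation $\pi\in S_n$, let $\#\tau(\pi)$ count the copies of the pattern $\tau$, and put $D_k(\pi)=\max_{\tau\in S_k}|\#\tau(\pi)-\binom nk/k!|$. Schein counted the permutations with $D_k(\pi)\le Cn^{k-1}$ up to a constant factor when $C$ is large. Applying Theorem~\ref{thm:main} to the vector of $k$-pattern densities identifies this factor.

\begin{theorem}[Almost-Balanced Permutations]\label{thm:perm}
For all fixed $k\ge2$ and $C>0$,
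\[
\bigl|\{\pi\in S_n:D_k(\pi)\le Cn^{k-1}\}\bigr|=(c_k(C)+o(1))\,n!\,n^{-(k-1)^2/2},
\]
where $c_k(C)=\gamma(0)\,\E\operatorname{vol}_s\{x\in S:\|x+W_0\|_\infty\le k!\,C\}$. This constant is positive if and only if $k!\,C>\operatorname{ess\,inf}\operatorname{dist}_\infty(W_0,S)$.
\end{theorem}

\section{Proof Overview and Discussion}

We take from~\cite{Sch26} the idea of steering $T_n$ by modifying order $\sqrt n$ observations, but implement it differently. We select a random block of about $\delta\sqrt n$ indices, for a small $\delta$, and sample it from a tilted law $(1+\theta\cdot\psi)\mu$. The parameter $\theta$ has a smooth density. This barely changes the law of the whole sample (Section~\ref{sec:compare}). Given the observations outside the block, $T_n$ is a sum over the block, up to interactions inside it. The characteristic function of one summand is affine in $\theta$. Integrating by parts in $\theta$ gives a local limit theorem for the block sum that needs only a first moment (Section~\ref{sec:block}).

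The difficulty is to show that the interactions are negligible on an event of probability $n^{-s/2}$. Moment bounds on the resampling error, as in~\cite{Sch26}, require about $s$ moments for this. We reverse the conditioning. Given the \emph{entire sample}, the block is still a sparse random set, so its interactions have conditional mean at most a constant times $\delta^2U_n(\|g\|)$. They therefore cost only a factor $1+O(\delta)$ in the probability of any event on which $U_n(\|g\|)$ is bounded, however rare the event is. The only samples that we discard are those violating a law of large numbers, and these have probability $o(n^{1-p})$.

For linear statistics, Theorem~\ref{thm:main} is the classical local limit theorem in the form due to Stone~\cite{Sto65,Sto67}. For $d=s=1$, the upper bound $O(n^{-1/2})$ follows from the Berry--Esseen theorems of Koroljuk and Borovskich and of Friedrich~\cite{KB94,Fri89}. The non-lattice asymptotics follow from the Edgeworth expansion of Jing and Wang~\cite{JW03}. These results assume $f\in L^3$ and $h\in L^{5/3}$, whereas Theorem~\ref{thm:moments} needs only $f\in L^2$ and $h\in L^{3/2}$. Local laws consisting of a lattice blurred by nonlinear terms were found for progressions in random sets by Berkowitz, Sah and Sawhney~\cite{BSS21}, and for edge counts in Ramsey graphs by Kwan, Sah, Sauermann and Sawhney~\cite{KSSS23}. The functional $\Lambda_n$ describes this effect for fixed kernels.

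Our method has further predecessors. Fox, Kwan and Sauermann~\cite{FKS21} prove anti-concentration by following a sequence of local changes. Chatterjee~\cite{Cha19} bounds fluctuations from below by perturbing the law of each coordinate by order $n^{-1/2}$, and Elboim~\cite{Elb24} obtains small-ball bounds from a family of small perturbations.

\section{Preliminaries}

\subsection{Notation and limits at the typical scale}

We write $\mu(v)=\int v\,d\mu$ and $\E[Y;\mathcal A]=\E[Y\one_{\mathcal A}]$. For a function $q$ on $\Omega$, $\|q\|_r$ is its $L^r(\mu)$ norm. The positive constants $K,c$ may change from line to line. They depend on the kernel, on $\mu$ and on the test function, but never on $n$, the target $a$ or the parameter $\delta$. We use three standard facts.
\begin{enumerate}
\item[(F1)] If $h\in L^2$, then $(n^{-1/2}\sum_if(X_i),\,nU_n(g))$ converges in law to $(Z,W)$~\cite{RV80,DM83}.
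\item[(F2)] If $v$ is a centered square-integrable symmetric kernel with values in a separable Hilbert space, then $\sqrt n\,U_n(v)$ converges in law to a Gaussian vector. This is Hoeffding's projection argument combined with the Hilbert space central limit theorem; see~\cite{KB94}.
\item[(F3)] Convergence in law implies uniform convergence of expectations over any uniformly bounded equicontinuous family of functions.
\end{enumerate}
Note that $W=W_Z$, and that $W_u$ is a polynomial of degree at most two in $u$, whose coefficients are square-integrable and independent of $Z$. The next lemma is also classical~\cite{KB94}.

\begin{lemma}[Negligible remainder]\label{lem:43}
If $h\in L^{4/3}$, then $\sqrt n\,U_n(g)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $v$ be a real completely degenerate kernel of order $r$. Applying the von Bahr--Esseen martingale inequality $r$ times gives $\E|\sum_Iv(X_I)|^{4/3}\le Kn^r\E|v|^{4/3}$, that is, $\|U_n(v)\|_{L^{4/3}}\le Kn^{-r/4}\|v\|_{L^{4/3}}$. The Hoeffding components of $g$ have orders $r\ge2$. Hence the linear maps $h\mapsto\sqrt n\,U_n(g)$ are uniformly bounded in $L^{4/3}$. They tend to zero on bounded kernels, for which $\E\|U_n(g)\|^2=O(n^{-2})$, and these kernels are dense.
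\end{proof}

\subsection{The dual group}

Since $f$ is centered, $G$ spans $S$. Thus $S/G$ is compact, and
\[
G^*=\{\chi\in S:\chi\cdot x\in2\pi\mathbb Z\text{ for all }x\in G\}=\{\chi\in S:|\mu(e^{\ii\chi\cdot f})|=1\}
\]
is discrete. For $\varphi\in C_c(\R^d)$, the function $\bar\varphi$ is $G$-periodic, bounded and uniformly continuous. For a Schwartz function with transform $\hat\varphi(\xi)=\int\varphi(x)e^{-\ii\xi\cdot x}dx$, Poisson summation reads
\begin{equation}\label{eq:poisson}
\bar\varphi(y)=(2\pi)^{s-d}\sum_{\chi\in G^*}\int_{S^\perp}\hat\varphi(\chi+\zeta)e^{\ii(\chi+\zeta)\cdot y}\,d\zeta.
\end{equation}
When $d=s$ the integral means evaluation at $\zeta=0$. If in addition $\bar\varphi$ is constant, then $\hat\varphi$ vanishes on $G^*\setminus\{0\}$ and $\bar\varphi=\int\varphi$.

\subsection{The good event}

The following is the Baum--Katz rate~\cite{BK65} for $U$-statistics. We include the short proof.

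\begin{lemma}[Rate in the law of large numbers]\label{lem:bk}
If $v\in L^p$ is a real symmetric kernel and $p\ge1$, then $\PP(|U_n(v)-\E v|>2\epsilon)=o(n^{1-p})$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
For $p=1$ this is the law of large numbers, so let $p>1$. Let $r$ be the order of $v$, and put $N=\lfloor n/r\rfloor$, $p'=\min\{p,2\}$ and $v'=v\one_{\{|v|\le\tau n\}}$ for a small fixed $\tau>0$. Since $\E|v-v'|=o(n^{1-p})$, Markov's inequality handles $v-v'$. The statistic $U_n(v')$ is an average of means of $N$ independent copies of $v'$~\cite{Hoe63}. Jensen's inequality therefore gives
\[
\E e^{\lambda N(U_n(v')-\E v')}\le\bigl(\E e^{\lambda(v'-\E v')}\bigr)^N\le\exp\bigl(N\lambda^2e^{|\lambda|\tau n}\,\E[v'^2]\bigr).
\]
Take $\lambda=\pm p\log n/(\epsilon N)$. As $\E[v'^2]=O(n^{2-p'})$, the last exponent is $O(n^{1-p'+2rp\tau/\epsilon}\log^2n)$, which tends to zero if $\tau$ is small. Hence $\PP(|U_n(v')-\E v'|>\epsilon)=O(n^{-p})$.
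\end{proof}

Put $c_n=n/\binom nk$, and note that $c_n\binom n{k-1}\le2k$ for $n\ge2k$. Let $g^*(y)=\int\|g(x,y)\|\,\mu(dx)$ for $y\in\Omega^{k-1}$, and let $\kappa=\E\|g\|=\E g^*$. For $A\subseteq[n]$ define
\begin{gather*}
q_A(x)=c_n\sum_{I\in\binom A{k-1}}g(x,X_I),\\
\Delta_A=\|q_A\|_1+\biggl(\binom nk^{-1}\sum_{I\in\binom Ak}\|g(X_I)\|-\kappa\biggr)_++\biggl(\binom n{k-1}^{-1}\sum_{I\in\binom A{k-1}}g^*(X_I)-\kappa\biggr)_+.
\end{gather*}
The function $q_A$ is the correction that the observations in $A$ make to the linear part $f$.

\begin{lemma}[Good samples]\label{lem:good}
If $h\in L^p$ with $p\ge1$, there is a sequence $\eta_n\to0$ with $\eta_n\ge n^{-1/4}$ such that $\PP(\Delta_{[n]}>\eta_n)=o(n^{1-p})$.
\end{lemma}

\begin{proof}
It suffices to prove this for each fixed threshold, and then to let $\eta_n$ decrease slowly. Lemma~\ref{lem:bk} covers the last two terms of $\Delta_{[n]}$. For the first, fix $\epsilon>0$. Choose a finite sum $g'(x,y)=\sum_lu_l(x)v_l(y)$ with $\E\|g-g'\|\le\epsilon$, where the $u_l:\Omega\to\R^d$ are bounded and the $v_l:\Omega^{k-1}\to\R$ are bounded and symmetric. The kernel $v(y)=\int\|(g-g')(x,y)\|\,\mu(dx)$ is in $L^p$ and has mean at most $\epsilon$. Since $g(x,\cdot)$ has mean zero for almost every $x$, we also have $\|\sum_lu_l\,\E v_l\|_1\le\epsilon$. Therefore
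\[
\|q_{[n]}\|_1\le2k\Bigl(U_n(v)+\epsilon+\sum_l\|u_l\|_1\,|U_n(v_l)-\E v_l|\Bigr).
\]
By Lemma~\ref{lem:bk}, this exceeds $8k\epsilon$ with probability $o(n^{1-p})$.
\end{proof}

The events in Theorems~\ref{thm:main} and~\ref{thm:moments} are
\[
\cG_n=\{\Delta_{[n]}\le3\eta_n\}.
\]
Until Section~\ref{sec:exact}, we assume only that $h\in L^p$ for some $p\ge1$.

\section{Steering with a Tilted Block}

For large $H$, the operator $\E[f(X_1)f(X_1)^{\mathsf T};\|f(X_1)\|\le H]$ is invertible on $S$. Applying its inverse to the centered version of $f\one_{\{\|f\|\le H\}}$ gives a bounded centered function $\psi:\Omega\to S$ such that $\mu(\psi f^{\mathsf T})$ is the identity on $S$. Fix a smooth even probability density $w$ on $S$, supported in a ball on which $\|\theta\|\sup\|\psi\|\le1/2$. For $\theta$ in this ball,
\[
\nu_\theta=(1+\theta\cdot\psi)\mu
\]
is a probability measure with $\frac12\mu\le\nu_\theta\le\frac32\mu$ and $\nu_\theta(f)=\theta$.

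Fix a small $\delta\in(0,1)$ and put $\rho=\delta/\sqrt n$. We always let $n\to\infty$ before $\delta\to0$. Write $\tP$ and $\tE$ for probability and expectation in the following experiment.
\begin{enumerate}
\item Draw $\theta$ with density $w$.
\item Independently, put each index of $[n]$ in the \emph{block} $B$ independently with probability $\rho$. Set $m=|B|$ and $A=[n]\setminus B$.
\item Draw the $X_i$ independently, from $\nu_\theta$ if $i\in B$ and from $\mu$ if $i\in A$.
\end{enumerate}
Let $\mathcal F$ be generated by $B$ and $X_A$. It is independent of $\theta$. Dropping the terms that involve two or more block variables leaves the \emph{linearized statistic}
\[
T^\circ=L_A+R_A+\sum_{i\in B}(f+q_A)(X_i),\qquad L_A=\sum_{i\in A}f(X_i),\quad R_A=c_n\sum_{I\in\binom Ak}g(X_I).
\]
Here $L_A$, $R_A$ and $q_A$ are $\mathcal F$-measurable. We measure the effect of the block by
\begin{align*}
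J_1&=\binom nk^{-1}\sum_{\substack{|I|=k\\I\cap B\ne\emptyset}}\|g(X_I)\|+(2k+1)\binom n{k-1}^{-1}\sum_{\substack{|I|=k-1\\I\cap B\ne\emptyset}}g^*(X_I),\\
J_2&=c_n\sum_{\substack{|I|=k\\|I\cap B|\ge2}}\|g(X_I)\|.
\end{align*}
Then $|\Delta_{[n]}-\Delta_A|\le J_1$ and $\|T_n-T^\circ\|\le J_2$. The block is \emph{bad} on the event
\[
\cB=\{J_1>\eta_n\}\cup\{J_2>\delta\}.
\]

\section{Comparing Probabilities}\label{sec:compare}

Let $\mathcal M=\{|m-\delta\sqrt n|\le n^{1/3}\}$. Chernoff's bound gives $\tP(\mathcal M^c)\le2e^{-cn^{1/6}}$. We use two $\mathcal F$-measurable events, one for each direction of the comparison:
\[
\cH_+=\mathcal M\cap\{\Delta_A\le4\eta_n\},\qquad
\cH_-=\mathcal M\cap\{\Delta_A\le2\eta_n\}\cap\Bigl\{\Bigl\|\sum_{i\in A}\psi(X_i)\Bigr\|\le\sqrt{n/\delta}\Bigr\}.
\]
The law of $(B,X_A)$ is unchanged if the block is also sampled from $\mu$. In that model $\E J_1\le K\rho=o(\eta_n)$, so Lemma~\ref{lem:good} shows that $\tP(\Delta_A>2\eta_n)\to0$. With Hoeffding's inequality for the bounded function $\psi$, we get
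\begin{equation}\label{eq:Hprob}
\limsup_{n\to\infty}\tP(\cH_\pm^c)\le Ke^{-c/\delta}.
\end{equation}

\begin{lemma}[Probability comparison]\label{lem:compare}
For small $\delta$, large $n$ and every measurable function $0\le\Phi\le1$ of the sample $X=(X_1,\dots,X_n)$,
\[
e^{-K\sqrt\delta}\,\tE[\Phi;\cH_-\cap\cB^c]\le\E[\Phi;\cG_n]\le(1+K\delta)\,\tE[\Phi;\cH_+\cap\cB^c]+Ke^{-cn^{1/6}}.
\]
The constants do not depend on $\Phi$.
\end{lemma}

\begin{proof}
Given $\theta$, the pairs $(\one_{i\in B},X_i)$ are independent, and $X_i$ has law $(1+\rho\,\theta\cdot\psi)\mu$. So the law of $X$ under $\tP$ has density
\[
\mathcal L=\int w(\theta)\prod_{i=1}^n\bigl(1+\rho\,\theta\cdot\psi(X_i)\bigr)\,d\theta
\]
with respect to $\mu^n$. We use $x-x^2\le\log(1+x)\le x$ for $|x|\le1/2$. Together with Jensen's inequality and $\int\theta w(\theta)\,d\theta=0$, this gives
\[
e^{-\delta^2}\le\mathcal L\le\exp\Bigl(K\rho\Bigl\|\sum_{i=1}^n\psi(X_i)\Bigr\|\Bigr).
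\]
On $\cH_-$ the last exponent is at most $K\rho(\sqrt{n/\delta}+m)\le K\sqrt\delta$. Since $\cH_-\cap\cB^c\subseteq\cG_n$ and $\E[\Phi;\cG_n]=\tE[\Phi/\mathcal L;\cG_n]$, the lower bound follows.

For the upper bound we condition on the sample. Given $\theta$ and $X$, the events $\{i\in B\}$ are independent, with probabilities
\[
\frac{\rho\,(1+\theta\cdot\psi(X_i))}{1+\rho\,\theta\cdot\psi(X_i)}\le3\rho.
\]
On $\cG_n$, both $U_n(\|g\|)$ and $U_n(g^*)$ are at most $\kappa+1$. On this event we therefore have
\[
\tE[J_1\mid X]\le K\rho,\qquad\tE[J_2\mid X]\le\binom k2(3\rho)^2\,nU_n(\|g\|)\le K\delta^2,
\]
and hence $\tP(\cB\mid X)\le K\delta$. As $\Phi$ and $\cG_n$ are determined by $X$,
\[
\E[\Phi;\cG_n]\le e^{\delta^2}\,\tE[\Phi;\cG_n]\le\frac{e^{\delta^2}}{1-K\delta}\,\tE[\Phi;\cG_n\cap\cB^c].
\]
Finally, $\cG_n\cap\cB^c\cap\mathcal M\subseteq\cH_+$.
\end{proof}

\section{Analyzing the Block}\label{sec:block}

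\subsection{A local limit theorem for the block sum}

In this subsection $m\ge1$ and $q\in L^1(\mu;\R^d)$ are deterministic. Draw $\theta$ from $w$, then $Y_1,\dots,Y_m$ independently from $\nu_\theta$, and put $\Sigma=\sum_{i\le m}(f+q)(Y_i)$. Given $\mathcal F$, the last sum in $T^\circ$ has this law with $q=q_A$.

\begin{lemma}[Block sums]\label{lem:block}\leavevmode
\begin{enumerate}
\item[(i)] There is $\eta_0>0$ such that, if $\|q\|_1\le\eta_0$, then $\PP(\|P_S(y+\Sigma)\|\le C)\le KC^sm^{-s}$ for all $y\in\R^d$ and $C\ge1$.
\item[(ii)] Let $\varphi\in C_c(\R^d)$. Assume either that $m\|q\|_2\le1$, or that $d=s$ and $\bar\varphi$ is constant. As $m\to\infty$ and $\|q\|_1\to0$, uniformly in $y\in\R^d$,
\[
m^s\,\E\varphi(y+\Sigma)=w(\theta_y)\,\bar\varphi\bigl(y+mb+m\nu_{\theta_y}(q)\bigr)+o(1),\qquad\theta_y=-\frac{P_Sy}m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Two estimates on the characteristic function.} Put $\alpha(\xi)=\mu(e^{\ii\xi\cdot(f+q)})$ and $\beta(\xi)=\mu(\psi e^{\ii\xi\cdot(f+q)})$. Then
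\[
\Psi(\xi):=\E e^{\ii\xi\cdot\Sigma}=\int w(\theta)\bigl(\alpha(\xi)+\theta\cdot\beta(\xi)\bigr)^m\,d\theta.
\]
Suppose that $\beta\ne0$, and let $\beta_j$ be its largest coordinate in an orthonormal basis of $S$. Integrating by parts $s+1$ times in $\theta_j$ gives
\[
\Psi=\frac{(-1)^{s+1}m!}{(m+s+1)!\,\beta_j^{s+1}}\int\partial_j^{s+1}w(\theta)\,(\alpha+\theta\cdot\beta)^{m+s+1}\,d\theta.
\]
Since $|\alpha+\theta\cdot\beta|\le1$ on the support of $w$, we obtain
\begin{equation}\label{eq:decay}
|\Psi(\xi)|\le K(1+m\|\beta(\xi)\|)^{-s-1}.
\end{equation}

Next fix $H$, and let $\xi_0=\chi+\zeta$ with $\chi\in G^*$, $\zeta\in S^\perp$ and $\|\xi_0\|\le H$. Then $e^{\ii\xi_0\cdot f}=e^{\ii\xi_0\cdot b}$ almost everywhere. Let $\xi=\xi_0+t$ with $t\in S$ and $\|t\|\le r\le1$. The derivative of $\beta$ at $\xi$ in a unit direction $v\in S$ is $\ii\mu(\psi\,(v\cdot(f+q))e^{\ii\xi\cdot(f+q)})$. As $\mu(\psi\,(v\cdot f))=v$, this differs from $\ii e^{\ii\xi_0\cdot b}v$ by at most
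\[
\sup\|\psi\|\cdot\Bigl(\|q\|_1+\mu\bigl(\|f\|\min\{2,\ r\|f\|+(H+1)\|q\|\}\bigr)\Bigr).
\]
Because $f$ is integrable, this is at most $1/2$ once $r$ and $\|q\|_1$ are small. In that case
\begin{equation}\label{eq:bilip}
\|\beta(\xi_0+t)-\beta(\xi_0+t')\|\ge\tfrac12\|t-t'\|\qquad(t,t'\in S,\ \|t\|,\|t'\|\le r).
\end{equation}

\emph{Proof of (i).} Since $\beta(0)=0$, \eqref{eq:decay} and \eqref{eq:bilip} show that the integral of $|\Psi|$ over $\{t\in S:\|t\|\le r\}$ is at most $Km^{-s}$. By Esseen's concentration inequality~\cite{Ess68}, the probability that $P_S\Sigma$ lies in a given unit ball is at most a constant times this integral. Cover a ball of radius $C$ by $KC^s$ unit balls.

\emph{Reduction for (ii).} Convolve $\varphi$ with an approximate identity obtained by rescaling a Schwartz function whose Fourier transform has compact support. The resulting functions converge to $\varphi$ in the norm $\sup_x(1+\|x\|)^{d+1}|\varphi(x)|$, and a constant $\bar\varphi$ stays constant. Both the left side and the main term in (ii) are uniformly bounded in this norm, the former by (i). We may thus assume that $\varphi$ is a Schwartz function and that $\hat\varphi$ has compact support. Then
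\begin{equation}\label{eq:inversion}
m^s\,\E\varphi(y+\Sigma)=\frac{m^s}{(2\pi)^d}\int\hat\varphi(\xi)e^{\ii\xi\cdot y}\Psi(\xi)\,d\xi.
\end{equation}
Fix a small $r$. On the part of the support of $\hat\varphi$ where $P_S\xi$ is at distance at least $r$ from $G^*$, compactness shows that $|\mu(e^{\ii\xi\cdot f})|$ is bounded away from one. Since $\frac12\mu\le\nu_\theta\le\frac32\mu$ and $\|q\|_1\to0$, the same holds for $|\nu_\theta(e^{\ii\xi\cdot(f+q)})|$. This part of \eqref{eq:inversion} is exponentially small. There remain finitely many disjoint regions $\|P_S\xi-\chi\|<r$ with $\chi\in G^*$.

\emph{The main terms.} Suppose that $m\|q\|_2\le1$, or that $d=s$ and $\chi=0$. Write $\xi=\xi_0+t/m$, with $\xi_0=\chi+\zeta$ as above and $t\in S$, $\|t\|<rm$. In both situations $\|m\,\xi_0\cdot q\|_2\le K$, since in the second $\xi_0=0$. Hence $\|\beta(\xi_0)\|=\|\mu(\psi(e^{\ii\xi_0\cdot q}-1))\|\le K/m$, and \eqref{eq:decay} and \eqref{eq:bilip} give
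\[
|\Psi(\xi_0+t/m)|\le K(1+\|t\|)^{-s-1}.
\]
We have $e^{\ii\xi\cdot(f+q)}=e^{\ii\xi_0\cdot b}e^{\ii V/m}$, where $V=t\cdot(f+q)+m\,\xi_0\cdot q$. For bounded $t$, $\mu(\min\{|V|,V^2/m\})\to0$ uniformly. Therefore $\nu_\theta(e^{\ii V/m})^m=e^{\ii\nu_\theta(V)}+o(1)$, and
\[
\Psi(\xi_0+t/m)=e^{\ii m\xi_0\cdot b}\int e^{\ii t\cdot\theta}\,w(\theta)e^{\ii m\xi_0\cdot\nu_\theta(q)}\,d\theta+o(1).
\]
The map $\theta\mapsto m\xi_0\cdot\nu_\theta(q)$ is affine with bounded coefficients, so the last integral is also at most $K(1+\|t\|)^{-s-1}$ in modulus. At a total cost of $o(1)$, we may thus insert this approximation in \eqref{eq:inversion}, replace $\hat\varphi(\xi)$ by $\hat\varphi(\xi_0)$, and integrate over all $t\in S$. As $t\cdot y/m=-t\cdot\theta_y$, Fourier inversion in $t$ shows that the region around $\chi$ contributes
\[
w(\theta_y)\,(2\pi)^{s-d}\int_{S^\perp}\hat\varphi(\chi+\zeta)\,e^{\ii(\chi+\zeta)\cdot(y+mb+m\nu_{\theta_y}(q))}\,d\zeta+o(1).
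\]
When $m\|q\|_2\le1$, summing over $\chi$ and using \eqref{eq:poisson} proves (ii).

\emph{The remaining terms.} Let $d=s$ and let $\bar\varphi$ be constant. The region around $0$ contributes $w(\theta_y)\hat\varphi(0)+o(1)$, which is the claimed value. For $\chi\ne0$ we have $\hat\varphi(\chi)=0$, so $|\hat\varphi|\le Kr$ on the region around $\chi$. Let $t_*$ minimize $\|\beta(\chi+t)\|$ over $\|t\|\le r$. By \eqref{eq:bilip}, $\|\beta(\chi+t)\|\ge\|t-t_*\|/4$ on this ball. By \eqref{eq:decay}, the region contributes at most $Kr$, with $K$ independent of $r$. Since $r$ is arbitrarily small, (ii) follows.
\end{proof}

\subsection{Control of bad blocks}

The upper comparison in Lemma~\ref{lem:compare} has already removed bad blocks. For the lower bound, we must show that they are rare even when the linearized statistic hits the target.

\begin{lemma}[Bad blocks at the target]\label{lem:bad}
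For every small fixed $\delta$ and every fixed $C\ge1$,
\[
\sup_{a\in\R^d}\tP\bigl(\cB\cap\cH_-\cap\{\|T^\circ-a\|\le C\}\bigr)=o(n^{-s/2}).
\]
\end{lemma}

\begin{proof}
Condition throughout on a block $B$ satisfying $\mathcal M$, and put $\mathcal A=\cH_-\cap\{\|T^\circ-a\|\le C\}$. For $|I|\le k$ and measurable $v\ge0$, we claim that
\begin{equation}\label{eq:marginal}
\tE[v(X_I);\mathcal A]\le K_{C,\delta}\,n^{-s/2}\int v\,d\mu^{|I|}.
\end{equation}
Indeed, condition on $X_A$, and bound $\nu_\theta$ by $\frac32\mu$ for the variables indexed by $I\cap B$. These variables are now integrated against a measure that does not involve $\theta$. Fix their values and apply Lemma~\ref{lem:block}(i) to the other block variables, of which there are at least $m-k$. The lemma applies since $\|q_A\|_1\le2\eta_n$ on $\cH_-$. Integrating over the fixed variables gives \eqref{eq:marginal}.

An $O(n^{-1/2})$ fraction of the sets $I$ of each size meet $B$. Thus $\tE[J_1;\mathcal A]=O(n^{-s/2-1/2})$, and $\eta_n\ge n^{-1/4}$ gives $\tP(J_1>\eta_n,\mathcal A)=o(n^{-s/2})$.

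Now fix $H$ and split $J_2=J'+J''$ according to $\|g\|=\min\{\|g\|,H\}+(\|g\|-H)_+$. The total weight of the sets in $J_2$ is at most $c_n\binom m2\binom{n-2}{k-2}\le K\delta^2$. Hence $\tE[J'\mid\theta]\le K\delta^2\le\delta/4$ for small $\delta$, whatever the value of $H$. Changing $X_i$ changes $J'$ by $O(Hn^{-1/2})$ if $i\in B$, and by $O(H/n)$ if $i\in A$. The squares of these bounds sum to $O(H^2n^{-1/2})$. The bounded differences inequality, applied given $\theta$, shows that $\tP(J'>\delta/2)\le\exp(-c\delta^2\sqrt n/H^2)$. Finally, \eqref{eq:marginal} and Markov's inequality give
\[
\tP(J''>\delta/2,\mathcal A)\le K_{C,\delta}\,n^{-s/2}\,\E(\|g\|-H)_+.
\]
Let $n\to\infty$ and then $H\to\infty$.
\end{proof}

\section{Proving the Estimates in Theorems~\ref{thm:main} and~\ref{thm:moments}}

\subsection{The upper bound}

Fix a small $\delta$, and apply Lemma~\ref{lem:compare} to the indicator of $\|P_S(T_n-a)\|\le C$. Outside $\cB$, this event implies $\|P_S(T^\circ-a)\|\le C+1$. Conditioning on $\mathcal F$ and using Lemma~\ref{lem:block}(i) on $\cH_+$, we obtain
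\[
\PP\bigl(\|P_S(T_n-a)\|\le C,\ \cG_n\bigr)\le K\Bigl(\frac{C+1}{\delta\sqrt n}\Bigr)^s+Ke^{-cn^{1/6}}.
\]
Adding $\PP(\cG_n^c)=o(n^{1-p})$ proves Theorem~\ref{thm:moments}(a).

\subsection{The exact asymptotics}\label{sec:exact}

We treat Theorem~\ref{thm:main} and Theorem~\ref{thm:moments}(c) together, as two cases.
\begin{enumerate}
\item[(I)] $h\in L^2$. Every $\varphi\in C_c(\R^d)$ is called \emph{admissible}.
\item[(II)] $d=s$, $f\in L^2$ and $h\in L^{4/3}$. A function $\varphi\in C_c(\R^d)$ is \emph{admissible} if $\bar\varphi$ is constant, and then $\Lambda_n(\varphi,a)=\gamma(u)\int\varphi$.
\end{enumerate}
In both cases, for each compact set there is an admissible $\varphi_0\ge0$ that is at least one on it. In case (II), take a multiple of $\varphi_1/\bar\varphi_1$, where $\varphi_1\in C_c$ is nonnegative and equals one on a large ball. The denominator is periodic, and it is positive because $S/G$ is compact.

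\begin{lemma}[The linearized statistic]\label{lem:linear}
For admissible $\varphi$ and either choice of sign,
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{a\in\R^d}\Bigl|n^{s/2}\,\tE[\varphi(T^\circ-a);\cH_\pm]-\Lambda_n(\varphi,a)\Bigr|=0.
\]
\end{lemma}

\begin{proof}
Put $\cH=\cH_\pm\cap\{m\|q_A\|_2\le\sqrt\delta\}$ in case (I), and $\cH=\cH_\pm$ in case (II). Consider case (I), and condition on a block satisfying $\mathcal M$. Then $q_A$ is $k+o(1)$ times a $U$-statistic of $X_A$, with the centered $L^2(\mu;\R^d)$-valued kernel $y\mapsto g(\cdot,y)$. By (F2), $\sqrt n\,q_A$ converges in law to a Gaussian vector $\Gamma$. Hence
\[
\limsup_{n\to\infty}\tP(m\|q_A\|_2>\sqrt\delta)\le\PP(\|\Gamma\|_2\ge\delta^{-1/2}).
\]
The norm of $\Gamma$ has all moments. With \eqref{eq:Hprob}, we conclude in both cases that
\begin{equation}\label{eq:discard}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \delta^{-s}\,\tP(\cH^c)=0.
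\end{equation}
By Lemma~\ref{lem:block}(i), $n^{s/2}\,\tE[|\varphi(T^\circ-a)|\mid\mathcal F]\le K\delta^{-s}$ on $\cH_\pm$. So we may replace $\cH_\pm$ by $\cH$.

On $\cH$, apply Lemma~\ref{lem:block}(ii) with $y=L_A+R_A-a$ and $q=q_A$. Write $w_\delta(x)=\delta^{-s}w(x/\delta)$ and $Z_n=P_S(L_A+R_A)/\sqrt n$. We have $m\sim\delta\sqrt n$ and $L_A+mb\in nb+G$. In case (I) we also have $\|m\nu_\theta(q_A)\|\le2\sqrt\delta$ on the support of $w$. Thus, uniformly on $\cH$ and in $a$,
\[
n^{s/2}\,\tE[\varphi(T^\circ-a)\mid\mathcal F]=w_\delta(u-Z_n)\bigl(\bar\varphi(nb+R_A-a)+\varepsilon\bigr)+o(1),
\]
where $|\varepsilon|$ is at most the modulus of continuity of $\bar\varphi$ at $2\sqrt\delta$. The main term is bounded by $K\delta^{-s}$. By \eqref{eq:discard}, we may take its expectation over the whole space.

In case (I), $(Z_n,R_A)$ converges in law to $(Z,W_Z)$ by (F1), since $|A|/n\to1$. In case (II), $Z_n$ converges in law to $Z$ by Lemma~\ref{lem:43}, and the factor involving $\bar\varphi$ is a constant. By (F3), $\tE\,w_\delta(u-Z_n)\le\gamma(0)+o(1)$ uniformly in $u$, so the contribution of $\varepsilon$ vanishes as $\delta\to0$. Again by (F3), the main term has expectation
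\[
\int w(\theta)\,\gamma(u-\delta\theta)\,\E\bar\varphi(nb+W_{u-\delta\theta}-a)\,d\theta+o(1),
\]
uniformly in $a$. In case (II) the inner expectation is to be read as $\int\varphi$. The functions $u\mapsto\gamma(u)\E\bar\varphi(x+W_u)$, $x\in\R^d$, are uniformly equicontinuous. This holds because $\bar\varphi$ is bounded and uniformly continuous, $u\mapsto W_u$ is continuous in $L^2$, and $\gamma$ vanishes at infinity. Hence the integral differs from $\Lambda_n(\varphi,a)$ by a quantity that tends to zero with $\delta$, uniformly in $n$ and $a$.
\end{proof}

We can now prove \eqref{eq:llt}. Every admissible function is a difference of nonnegative admissible ones, as we see by adding a multiple of a suitable $\varphi_0$. So assume $0\le\varphi\le1$, and let $\omega$ be its modulus of continuity. Choose an admissible $\varphi_0\ge0$ that is at least one within distance one of the support of $\varphi$. Outside $\cB$ we have $\|T_n-T^\circ\|\le\delta$, and therefore
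\[
|\varphi(T_n-a)-\varphi(T^\circ-a)|\le\omega(\delta)\,\varphi_0(T^\circ-a).
\]
The upper comparison in Lemma~\ref{lem:compare} gives
\[
\E[\varphi(T_n-a);\cG_n]\le(1+K\delta)\,\tE\bigl[(\varphi+\omega(\delta)\varphi_0)(T^\circ-a);\cH_+\bigr]+o(n^{-s/2}).
\]
The lower comparison and Lemma~\ref{lem:bad} give
\[
\E[\varphi(T_n-a);\cG_n]\ge e^{-K\sqrt\delta}\,\tE\bigl[(\varphi-\omega(\delta)\varphi_0)(T^\circ-a);\cH_-\bigr]-o(n^{-s/2}).
\]
Both estimates are uniform in $a$. Multiply by $n^{s/2}$ and apply Lemma~\ref{lem:linear} to $\varphi$ and $\varphi_0$. The quantities $\Lambda_n(\varphi,a)$ and $\Lambda_n(\varphi_0,a)$ are uniformly bounded, so letting $n\to\infty$ and then $\delta\to0$ proves \eqref{eq:llt}.

The contribution of $\cG_n^c$ to $\E\varphi(T_n-a)$ is nonnegative if $\varphi\ge0$, and is $o(n^{-s/2})$ if $p\ge1+s/2$. Finally, in case (II), any nonzero admissible $\varphi\ge0$ yields \eqref{eq:schein}. This proves Theorem~\ref{thm:main} and Theorem~\ref{thm:moments}(c).

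\section{Proof of Theorem~\ref{thm:perm}}

Let $\mu$ be uniform on $[0,1]^2$. The sample determines a uniform permutation $\Pi_n$, whose pattern densities are the $U$-statistics of the indicators $h_\tau$ that $k$ points form the pattern $\tau\in S_k$. The first-order rank is $s=(k-1)^2$~\cite{JNZ15}. As computed in~\cite[Section~3.2]{Sch26},
\[
f_\tau(x,y)=\frac k{(k-1)!}\Bigl(\sum_{i=1}^kb_i(x)b_{\tau(i)}(y)-\frac1k\Bigr),\qquad b_i(t)=\binom{k-1}{i-1}t^{i-1}(1-t)^{k-i}.
\]
For $0\ne\chi\in S$, the function $\chi\cdot f$ is continuous and nonconstant on the square, so the support of its law is a nontrivial interval. Hence $G^*=\{0\}$, and $f$ is non-lattice. Also $f_\tau(0,0)\ne0$ for each $\tau$, so no coordinate vanishes identically on $S$. The boundary of a cube therefore meets each translate of $S$ in a null set. By dominated convergence,
\[
F(r)=\gamma(0)\,\E\operatorname{vol}_s\{x\in S:\|x+W_0\|_\infty\le r\}
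\]
is continuous in $r$. It is positive exactly when $\operatorname{dist}_\infty(W_0,S)<r$ with positive probability.

The event $D_k(\Pi_n)\le Cn^{k-1}$ is the event $\|T_n\|_\infty\le Cn^k/\binom nk$, and this radius tends to $k!\,C$. Squeeze its indicator between continuous functions and apply Theorem~\ref{thm:main} with $a=0$, noting that the kernel is bounded. For each $\epsilon>0$, all limit points of $n^{s/2}\PP(D_k(\Pi_n)\le Cn^{k-1})$ lie between $F(k!\,C-\epsilon)$ and $F(k!\,C+\epsilon)$. Letting $\epsilon\to0$ completes the proof.

\section{Proving the Sharpness of the Moment Conditions}\label{sec:sharp}

\subsection{The exceptional probability}

We prove Theorem~\ref{thm:moments}(b) by adapting the example of~\cite[Section~9]{Sch26}, in which one large observation cancels the linear part. Let $X=(Y,V)$, where $Y\in\R^s$ and $V\in\R$ are independent, symmetric and integrable, and take
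\begin{equation}\label{eq:example}
h\bigl((y,v),(y',v')\bigr)=\tfrac12\bigl(y(1-v')+y'(1-v)\bigr).
\end{equation}
Then $f(X)=Y$ and $T_n=\frac1{n-1}\sum_{i\ne l}Y_i(1-V_l)$.

Let $Y$ be standard Gaussian. Given the $V_l$, the vector $T_n$ has the law of $\sigma Y$, where
\[
\sigma^2=\sum_{i=1}^n\Bigl(1-\frac1{n-1}\sum_{l\ne i}V_l\Bigr)^2.
\]
We will choose integers $1=M_0<M_1<\cdots$. For $j\ge1$, let $V$ take each of the values $\pm M_j$ with probability $p_j=2^{-j-3}M_j^{-p}$, and let $V=0$ otherwise. Then $h\in L^p$ and $\PP(|V|\ge M_j)\le1/(4M_j)$.

Take $n=M_j+1$, and let $E_i$ be the event that $V_i=M_j$ and $|V_l|<M_j$ for all $l\ne i$. These $n$ events are disjoint, and each has probability at least $p_j/2$. Given $E_i$, the other $V_l$ are independent and symmetric, with a common variance $\tau^2\le M_{j-1}^2$. Therefore
\[
\E[\sigma^2\mid E_i]=1+\frac{\tau^2}{n-1}+(n-1)\frac{(n-2)\tau^2}{(n-1)^2}=1+\tau^2\le2M_{j-1}^2.
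\]
So $\sigma\le2M_{j-1}$ with conditional probability at least $1/2$, and
\[
\PP\Bigl(\|T_n\|\le\frac1j\Bigr)\ge\frac{np_j}4\,\PP\Bigl(\|Y\|\le\frac1{2jM_{j-1}}\Bigr)\ge\kappa_j\,n^{1-p},
\]
where $\kappa_j>0$ depends only on $s$, $j$ and $M_{j-1}$. Choosing each $M_j$ so large that $\epsilon_{M_j+1}\le\kappa_j/j$ proves (b), for all $C>0$ at once.

\subsection{The lower bound}

To prove Theorem~\ref{thm:moments}(d), take $p<\alpha<2$. Let $X=(Y,V,V')$ have independent entries, with $Y$ standard Gaussian in $\R^s$ and $V,V'$ standard symmetric $\alpha$-stable. The variable
\[
\Xi_n=\frac1{n-1}\sum_{i\ne l}V_iV_l'
\]
is $n$ times a $U$-statistic with a degenerate kernel in $L^p$. Given the $V_l'$, it has the law of $\sigma V$, where by the power mean inequality
\[
\sigma=\frac1{n-1}\Bigl(\sum_i\Bigl|\sum_{l\ne i}V_l'\Bigr|^\alpha\Bigr)^{1/\alpha}\ge n^{1/\alpha-1}\Bigl|\sum_lV_l'\Bigr|.
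\]
Thus $|\Xi_n|$ stochastically dominates $n^{2/\alpha-1}|VV'|$. For $d=s+1$, take $T_n=(\sum_iY_i,\Xi_n)$. Then
\[
\PP(\|T_n\|\le C)\le KC^sn^{-s/2}\,\PP(|\Xi_n|\le C)=o(n^{-s/2}).
\]
For $d=s$ and $p<4/3$, choose $\alpha<4/3$, and let $T_n$ be $\sum_iY_i$ with $\Xi_n$ added to its first coordinate. Now $|\Xi_n|/\sqrt n\to\infty$ in probability, so
\[
\PP(\|T_n\|\le C)\le KC^sn^{-s/2}\,\E\exp\Bigl(-\frac{(|\Xi_n|-C)_+^2}{2n}\Bigr)=o(n^{-s/2}).
\]

\subsection{The lattice formula}

The functional $\Lambda_n$ takes asymptotically the same value at two targets whose difference lies in $G$ and is $o(\sqrt n)$. We show that the true probabilities need not have this property when $d=s=1$ and $3/2\le p<2$. In this range, an exceptional event of probability $o(n^{1-p})$ has no effect at order $n^{-1/2}$.

In \eqref{eq:example}, let $Y$ be a uniform sign and let $V$ be symmetric $\alpha$-stable, with $p<\alpha<2$. Then $G=2\mathbb Z$. Let $n$ be even. Given $\sum_iY_i=l$, the variable $T_n$ has the law of $l+\sigma_lV$, where
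\[
\sigma_l=\frac1{n-1}\Bigl(\sum_i|l-Y_i|^\alpha\Bigr)^{1/\alpha}\asymp n^{1/\alpha-1}(|l|+1).
\]
Since $\sigma_0\to0$, for each $\epsilon>0$ and large $n$ we have $\PP(|T_n|\le\epsilon)\ge cn^{-1/2}$, with $c$ independent of $\epsilon$.

Now choose even targets $a=o(\sqrt n)$ with $n^{1/\alpha-1}a\to\infty$, which is possible as $\alpha<2$. The density of $V$ is at most $K(1+|x|)^{-1-\alpha}$. So the density of $T_n$ at a point $x$ with $|x-a|\le1$ is at most
\[
Kn^{-1/2}\sum_{|l|\le n,\ l\text{ even}}\sigma_l^{-1}\bigl(1+|x-l|/\sigma_l\bigr)^{-1-\alpha}.
\]
For $|l-a|\le a/2$ we have $\sigma_l\asymp\sigma_a\to\infty$, and these terms sum to $O(1)$. Each other term is at most $Kn^{1-\alpha}/|x-l|$, and their sum is $o(1)$. Hence $\PP(|T_n-a|\le\epsilon)\le K\epsilon n^{-1/2}$ for $\epsilon\le1$. Taking $\epsilon$ small, the local laws at the targets $0$ and $a$ differ at leading order.

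\end{document}
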